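\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\geod{\mathrm{geod}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the De Giorgi type theorem for minimal solutions to a nonlinear Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignat and Monteil proved that divergence-free minimizers of $\int\frac12|\nabla u|^2+\frac12w^2(u)$ joining two zeros of $w$ across the cylinder $\R\times\T$ are one-dimensional when $w$ solves the Laplace, wave or Tricomi equation. We give a short proof that uses no approximation of divergence-free maps, no elliptic or Stokes regularity, and no maximum principle. The main step is to integrate the Jacobian of $u$ against negative powers of $|w(u)|$. For the wave equation, their growth assumption is removed. We also give short proofs of their two symmetry theorems in higher dimension.
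\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$ and $\Omega=\R\times\T^{d-1}$, $d\ge2$. We write $x=(x_1,x')$, $\nabla'=(\partial_2,\dots,\partial_d)$ and $\dot H^1(\Omega)=\{v\in H^1_{loc}:\nabla v\in L^2(\Omega)\}$. Fix a continuous potential $W:\R^d\to\R_+$ and two zeros $u^\pm$ of $W$ in a hyperplane $\R^d_a=\{z_1=a\}$. A map $u\in\dot H^1(\Omega,\R^d)$ is \emph{admissible} if
\[
\nabla\cdot u=0\qquad\text{and}\qquad
\overline u(x_1):=\int_{\T^{d-1}}u(x_1,x')\,dx'\to u^\pm\quad\text{as }x_1\to\pm\infty.
\]
A \emph{global minimizer} is an admissible map of least energy
\[
E(u)=\int_\Omega\frac12|\nabla u|^2+W(u)\,dx.
\]
The formal Euler--Lagrange equation is the Stokes system $-\Delta u+\nabla W(u)=\nabla p$, $\nabla\cdot u=0$. By analogy with De Giorgi's conjecture, one asks:

\medskip
\noindent\textbf{Question:} \emph{for which potentials must a global minimizer depend on $x_1$ alone?}

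\subsection{Motivation}

For $d=2$ and $W=\frac12(1-|z|^2)^2$, global minimizers are the transition layers of the Aviles--Giga model \cite{AG}. Jin and Kohn \cite{JK} showed that the one-dimensional layer is optimal in this model, and that it fails to be optimal for some anisotropic variants. Ignat and Monteil \cite{IM} proved that it is the only minimizer up to translation, and did so for a large class of potentials. This is the theorem we reprove. Their existence theory for general potentials is independent of it and is not discussed here. More recently, Ignat and Moser \cite{IMo} found broader criteria for the asymptotic optimality of one-dimensional layers.

\subsection{Relation with the proof of Ignat and Monteil}

We keep the algebraic starting point of \cite{IM}, which extends that of \cite{JK}: an entropy expresses $E$ as a constant plus a sum of squares. The analysis built on this identity is replaced, in three places.

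\medskip
i) In \cite{IM}, the identity is proved for smooth bounded maps and extended by a density lemma. That lemma uses fractional Sobolev estimates, $W^{1,p}$ solutions of the divergence equation, and a separate semiconvexity argument for bounded maps. We obtain the identity for $u$ itself by integrating along lines.

\medskip
ii) In the harmonic and Tricomi cases, \cite{IM} treats the case of equality by proving regularity of $u$, deriving a second order equation and applying the maximum principle. We use instead the fact that $\int_\Omega G(u)\det\nabla u=0$ for every bounded Borel function $G$. Two choices of $G$ and Gronwall's lemma give the symmetry directly in $\dot H^1$ (Proposition~\ref{rigid}). This is the main new step. Weighted Jacobians already serve to prove lower bounds in \cite{IMe,IM,IMo}, and the first of our two weights is modelled on the logarithmic estimate of J.~Moser \cite{Mo}.

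\medskip
iii) The potentials with prescribed transition costs, whose construction takes two appendices in \cite{IM}, are given here by an explicit formula. This also repairs a gap (Remark~\ref{cuts}).

\section{Main results}

We say that a function $F:\R^d\to\R_+$ satisfies (G) if, for some $C,\beta>0$,
\[
F(z)\le Ce^{\beta|z|^2}\quad\text{when }d=2,\qquad
F(z)\le C(1+|z|^{2^*}),\ \ 2^*=\tfrac{2d}{d-2},\quad\text{when }d\ge3.
\tag{G}
\]

\subsection{Symmetry in dimension $d=2$}

Let $W=\frac12w^2$, where $w\in C^2(\R^2)$ solves
\begin{equation}\label{tricomi}
\partial_{11}w=f(z_1)\,\partial_{22}w,\qquad f\in C^0(\R),\quad |f|\le1.
\end{equation}
Let $u^\pm=(a,u_2^\pm)$ be distinct zeros of $w$, with $w\ne0$ on the open segment between them. (If $u^-=u^+$, minimizers have zero energy and are constant.) Changing $w$ into $-w$ if necessary, we assume that $w$ has the sign of $u_2^+-u_2^-$ on this segment. Then the solution of
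\begin{equation}\label{ode}
\dot\gamma=w(a,\gamma),\qquad\gamma(0)=\tfrac12(u_2^-+u_2^+)
\end{equation}
is defined on $\R$, is monotone, and tends to $u_2^\pm$ at $\pm\infty$. The layer $g(x_1)=(a,\gamma(x_1))$ is admissible, and
\[
E(g)=\int_\R w(a,\gamma)\dot\gamma\,dt=\int_{u_2^-}^{u_2^+}w(a,s)\,ds=:c.
\]

\begin{theorem}\label{main}
In this setting, let $u$ be admissible and assume one of the following:
\begin{enumerate}
\item[(a)] $u$ is bounded;
\item[(b)] $|\nabla w|$ satisfies {\rm(G)};
\item[(c)] $f\equiv-1$ (Laplace equation) and $W$ satisfies {\rm(G)};
\item[(d)] $f\equiv1$ (wave equation).
\end{enumerate}
Then $E(u)\ge E(g)$, with equality if and only if $u(x)=g(x_1-t)$ for some $t\in\R$. In particular, if $u$ is a global minimizer, it is a translate of $g$.
\end{theorem}

One-dimensional admissible maps are bounded, so $g$ is also the unique minimizer of the one-dimensional problem up to translation. Thus Theorem~\ref{main} contains Theorem~2.6, Corollary~2.7 and Theorem~2.8 of \cite{IM}. There, $f$ is assumed to be $C^1$, and case (d) requires $u$ to be bounded or $W$ to satisfy (G).

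\subsection{Symmetry in dimension $d\ge2$}

Let $\geod_W(y,z)$ be the infimum of $\int\sqrt{2W(\sigma)}\,|\dot\sigma|$ over Lipschitz curves $\sigma$ from $y$ to $z$. Let $\geod_W^a$ be the same infimum over curves in $\R^d_a$. The next two results are Theorems 2.10 and 2.11 of \cite{IM}, except that we do not need $W\in C^2$ when $u$ is bounded.

\begin{theorem}\label{sym}
Let $\Phi\in C^1(\R^d,\R^d)$ have symmetric Jacobian with $\partial_1\Phi_1=\dots=\partial_d\Phi_d$, and let $W=\frac12\sum_{i<j}(\partial_i\Phi_j)^2$. Suppose that the zeros $u^\pm\in\R^d_a$ satisfy
\[
\Phi_1(u^+)-\Phi_1(u^-)=\geod_W^a(u^-,u^+).
\]
If $u$ is a global minimizer, and either $u$ is bounded or $W$ satisfies {\rm(G)}, then $u=u(x_1)$.
\end{theorem}

\begin{theorem}\label{wells}
Let $\delta$ be a metric on an affine basis $X$ of $\R^d$. There is a Lipschitz potential $W\ge0$, equal to $1$ outside a compact set, with $\{W=0\}=X$, with $\geod_W=\delta$ on $X\times X$, and with the following property. Let $u^\pm\in X$, let $\nu$ be a unit vector orthogonal to $u^+-u^-$, and let $R\in SO(d)$ satisfy $R\nu=e_1$. Then every global minimizer on the cylinder $R^{-1}\Omega$, with cross-sectional averages tending to $u^\pm$ as $x\cdot\nu\to\pm\infty$, depends only on $x\cdot\nu$ and has energy $\delta(u^-,u^+)$.
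\end{theorem}

\subsection{Structure of the paper}

Section~\ref{prelim} proves two integration formulas, and Section~\ref{structure} the rigidity statement. Theorem~\ref{main} follows in Section~\ref{two}. Section~\ref{higher} treats Theorems~\ref{sym} and~\ref{wells}, and depends only on Section~\ref{prelim}.

\section{One-dimensional symmetry of global minimizers}

\subsection{Some preliminaries}\label{prelim}

We use a representative of $u$ that is locally absolutely continuous on almost every line in each coordinate direction. If $u$ is admissible, integrating $\nabla\cdot u=0$ over $\T^{d-1}$ shows that $\overline u_1$ is constant. With the Poincar\'e--Wirtinger inequality, this gives
\begin{equation}\label{mean}
\overline u_1\equiv a\qquad\text{and}\qquad u_1-a\in L^2(\Omega).
\end{equation}

If a continuous function $F$ satisfies (G), then $F(u)\in L^1_{loc}$. For $d\ge3$, this is the Sobolev embedding. For $d=2$, it follows from Trudinger's inequality \cite{Tr}: for each rectangle $Q$ there is $\kappa>0$ such that $e^{\kappa|v|^2}\in L^1(Q)$ whenever $\|v\|_{H^1(Q)}\le1$. Indeed, $u$ is the sum of a bounded map and a map of arbitrarily small $H^1(Q)$ norm.

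\begin{lemma}\label{flux}
Let $u$ be admissible and $\Phi\in C^1(\R^d,\R^d)$. Assume that $u$ is bounded or that $|\nabla\Phi|^2$ satisfies {\rm(G)}. If $D:=\sum_i\nabla\Phi_i(u)\cdot\partial_iu$ belongs to $L^1(\Omega)$, then
\[
\int_\Omega D\,dx=\Phi_1(u^+)-\Phi_1(u^-).
\]
\end{lemma}

\begin{proof}
If $u$ is bounded, we cut off $\Phi$ outside a large ball. So we may assume (G), and then each term of $D$ is locally integrable. Integrate the $i$-th term along lines in direction $e_i$. The terms with $i\ge2$ give zero by periodicity, so for a.e.\ $s<t$,
\[
\int_{(s,t)\times\T^{d-1}}D\,dx=\int_{\T^{d-1}}\Phi_1(u(t,x'))-\Phi_1(u(s,x'))\,dx'.
\]
Since $\nabla'u\in L^2(\Omega)$ and $\overline u(\pm\infty)=u^\pm$, we can choose $t_n^\pm\to\pm\infty$ with $u(t_n^\pm,\cdot)\to u^\pm$ in $H^1(\T^{d-1})$. If $d=2$, this convergence is uniform. If $d\ge3$, it holds in $L^{2^*}$, and $|\Phi(z)|\le C(1+|z|^{2^*})$. In both cases $\Phi_1(u(t_n^\pm,\cdot))\to\Phi_1(u^\pm)$ in $L^1$. Take $s=t_n^-$, $t=t_n^+$ and let $n\to\infty$.
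\end{proof}

\begin{lemma}\label{jac}
For $v,h\in\dot H^1(\Omega)$, one has $\int_\Omega\partial_iv\,\partial_jh=\int_\Omega\partial_jv\,\partial_ih$. If $d=2$ and $u\in\dot H^1(\Omega,\R^2)$, then
\begin{equation}\label{degree}
\int_\Omega G(u)\det\nabla u\,dx=0\qquad\text{for every bounded Borel }G:\R^2\to\R.
\end{equation}
\end{lemma}

\begin{proof}
The fields $\nabla v$ and $\nabla h$ are curl-free, so their Fourier transforms are parallel to $\xi$ for a.e.\ frequency $\xi\in\R\times(2\pi\Z)^{d-1}$. The first claim follows from Plancherel's theorem.

For $G\in C_c^\infty(\R^2)$, the function $K(z)=\int_{-\infty}^{z_1}G(s,z_2)\,ds$ has bounded gradient, and the choice $v=K(u)$, $h=u_2$ gives \eqref{degree}. Hence the image under $u$ of the finite signed measure $\det\nabla u\,dx$ is zero, which proves \eqref{degree} in general.
\end{proof}

\subsection{A rigidity result}\label{structure}

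\begin{proposition}\label{rigid}
Let $d=2$, $w\in C^1(\R^2)$ and $f\in C^0(\R)$ with $|f|\le1$. If $u$ is admissible and
\begin{equation}\label{key}
|\partial_2u|^2=f(u_1)\big(\det\nabla u+w(u)\,\partial_2u_1\big)\quad\text{a.e.\ in }\Omega,
\end{equation}
then $u_1=a$ a.e.
\end{proposition}

\begin{proof}
Fix $k>0$. The set $A=\{|u_1-a|>k\}$ has finite measure by \eqref{mean}, and we must show that it is null. For $\eps>0$ and $m\in\{1,2\}$, multiply \eqref{key} by $\mathbf 1_A\,(|w(u)|+\eps)^{-m}$, which is a bounded Borel function of $u$. By \eqref{degree},
\begin{equation}\label{test}
\int_A\frac{|\partial_2u|^2}{(|w(u)|+\eps)^m}
=\int_A\frac{w(u)\,f(u_1)\,\partial_2u_1}{(|w(u)|+\eps)^m}.
\end{equation}
Set $\lambda_\eps=|\partial_2u|/(|w(u)|+\eps)$, and let $\lambda$ be its increasing limit as $\eps\downarrow0$.

\medskip
\noindent\textsc{Step 1: the choice $m=2$ fixes the sign of $w(u)$ on vertical arcs.}
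From \eqref{test} we get $\int_A\lambda_\eps^2\le\int_A\lambda_\eps$, so $\int_A\lambda_\eps\le|A|$ by the Cauchy--Schwarz inequality. Thus $\lambda\in L^1(A)$. In particular $\lambda$ is finite a.e.\ in $A$, and there $|\partial_2u|=\lambda|w(u)|$.

For a.e.\ $x_1$, the loop $u(x_1,\cdot)$ is absolutely continuous, and $\lambda(x_1,\cdot)$ is integrable on the section $\{x_2:(x_1,x_2)\in A\}$. This section is open, and it is not all of $\T$ because $u_1(x_1,\cdot)$ has mean $a$. Let $I$ be one of its component arcs. Then $u_1$ takes the same value, $a+k$ or $a-k$, at both ends of $I$. If $L$ bounds $|\nabla w|$ on the loop, then
\[
\big|\partial_2[w(u)]\big|\le L\,\lambda\,|w(u)|\quad\text{a.e.\ on }I.
\]
By Gronwall's lemma, $w(u)$ vanishes everywhere or nowhere on $I$. So $\sgn w(u)$ is constant on $I$, where $\sgn0=0$. Since $f(u_1)\partial_2u_1$ is the derivative of a function of $u_1$,
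\begin{equation}\label{arc}
\int_I\sgn(w(u))\,f(u_1)\,\partial_2u_1\,dx_2=0.
\end{equation}

\noindent\textsc{Step 2: the choice $m=1$ concludes.}
Let $\eps\downarrow0$ in \eqref{test}. We use monotone convergence on the left and, as $\partial_2u_1\in L^1(A)$, dominated convergence on the right. Fubini's theorem and \eqref{arc} then give
\[
\int_A\lambda\,|\partial_2u|=\int_A\sgn(w(u))\,f(u_1)\,\partial_2u_1=0.
\]
Hence $\partial_2u=0$ a.e.\ in $A$. So, for a.e.\ $x_1$, the function $u_1$ is constant on each arc $I$. But $|u_1-a|$ exceeds $k$ in $I$ and equals $k$ at its ends. Therefore almost every section of $A$ is empty.
\end{proof}

\subsection{Symmetry in dimension 2. Proof of Theorem~\ref{main}}\label{two}

We may assume $E(u)<\infty$. Then $w(u)$ and $S:=\partial_1u_2+f(u_1)\partial_2u_1$ belong to $L^2(\Omega)$. The entropy \eqref{entropy} and the identity \eqref{squares} below are those of \cite[Section 4.5]{IM}.

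\medskip
\noindent\textsc{Step 1: we prove that $\int_\Omega w(u)S=c$.}
By \eqref{tricomi}, the continuous field $(f(z_1)\partial_2w,\partial_1w)$ is curl-free, so it equals $\nabla\alpha$ for some $\alpha\in C^1(\R^2)$. The fields $(\alpha,w)$ and $(f(z_1)w,\alpha)$ are then curl-free as well. Hence there is $\Phi\in C^1(\R^2,\R^2)$ with
\begin{equation}\label{entropy}
\nabla\Phi_1=(\alpha,w),\qquad\nabla\Phi_2=(f(z_1)w,\alpha).
\end{equation}
For this map, $D=\alpha(u)\nabla\cdot u+w(u)S=w(u)S$ and $\Phi_1(u^+)-\Phi_1(u^-)=c$.

Lemma~\ref{flux} gives the claim in case (a). It also applies in case (b): since $|\nabla\alpha|\le|\nabla w|$, both $\alpha^2$ and $w^2$ satisfy (G). Case (c) reduces to (b), because the mean value property gives $|\nabla w(z)|\le2\sup_{B(z,1)}|w|$.

In case (d), d'Alembert's formula reads $w(z)=h_+(z_2+z_1)-h_-(z_2-z_1)$. Let $T_n$ be the truncation at levels $\pm n$, let $H_\pm$ be primitives of $T_n\circ h_\pm$, and set
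\[
\Phi^n(z)=\big(H_+(z_2+z_1)-H_-(z_2-z_1),\ H_+(z_2+z_1)+H_-(z_2-z_1)\big).
\]
The gradient of $\Phi^n$ is bounded. It has the form \eqref{entropy}, with $w$ replaced by
\[
w_n(z)=T_n(h_+(z_2+z_1))-T_n(h_-(z_2-z_1)).
\]
So Lemma~\ref{flux} gives $\int_\Omega w_n(u)S=\int_{u_2^-}^{u_2^+}w_n(a,s)\,ds$. Since $T_n$ is $1$-Lipschitz, $|w_n|\le|w|$. The claim follows by dominated convergence.

\medskip
\noindent\textsc{Step 2: the lower bound.}
As $\partial_1u_1=-\partial_2u_2$, we have $\det\nabla u=-(\partial_2u_2)^2-\partial_2u_1\,\partial_1u_2$. Write $f$ for $f(u_1)$ and $w$ for $w(u)$. Expanding the squares gives
\begin{equation}\label{squares}
|\nabla u|^2+w^2=2wS+2f\det\nabla u+(S-w)^2+(1-f^2)(\partial_2u_1)^2+2(1+f)(\partial_2u_2)^2.
\end{equation}
On the right, the first term has integral $2c$ by Step 1, the second has integral $0$ by \eqref{degree}, and the last three are nonnegative. Hence $E(u)\ge c=E(g)$.

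\medskip
\noindent\textsc{Step 3: the case of equality.}
If $E(u)=c$, these three terms vanish a.e., that is,
\[
w-\partial_1u_2=f\,\partial_2u_1,\qquad f^2(\partial_2u_1)^2=(\partial_2u_1)^2,\qquad -f(\partial_2u_2)^2=(\partial_2u_2)^2.
\]
Therefore
\[
f\,(\det\nabla u+w\,\partial_2u_1)=-f(\partial_2u_2)^2+f\,\partial_2u_1\,(w-\partial_1u_2)=|\partial_2u|^2.
\]
By Proposition~\ref{rigid}, $u_1=a$. Hence $\partial_2u_2=-\partial_1u_1=0$, and $u_2=u_2(x_1)$ solves $\dot u_2=w(a,u_2)$. It tends to $u_2^\pm$ at $\pm\infty$, so it takes the value $\gamma(0)$ at some point $t$. By uniqueness in \eqref{ode}, $u=g(\cdot-t)$. Conversely, every translate of $g$ has energy $c$. \qed

\subsection{Symmetry in higher dimension. Proof of Theorems~\ref{sym} and~\ref{wells}}\label{higher}

We start with the classical upper bound: every global minimizer satisfies
\begin{equation}\label{upper}
E(u)\le\geod_W^a(u^-,u^+).
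\end{equation}
Indeed, let $\sigma:[0,L]\to\R^d_a$ join $u^-$ to $u^+$ with unit speed. Traverse it instead at speed $\sqrt{2W(\sigma)}+\eps$, which takes finite time, and extend by the constants $u^\pm$. The resulting map $v(x_1)$ is admissible, and
\[
E(v)\le\int_\R|\dot v|^2=\int_0^L\sqrt{2W(\sigma)}\,ds+\eps L.
\]
Letting $\eps\to0$ and minimizing over $\sigma$ proves \eqref{upper}.

\begin{proof}[Proof of Theorem~\ref{sym}]
Set $\alpha=\partial_1\Phi_1$, $w_{ij}=\partial_i\Phi_j$ for $i<j$, and $c=\geod_W^a(u^-,u^+)$.

\medskip
\noindent\textsc{Step 1: if $W$ satisfies {\rm(G)}, so does $|\nabla\Phi|^2$.}
In the sense of distributions, $\partial_i\alpha=\partial_jw_{ij}$ and $\partial_j\alpha=\partial_iw_{ij}$. So the continuous function $\alpha\mp w_{ij}$ is constant on lines of direction $e_i\pm e_j$. These directions span $\R^d$. Hence $0$ can be joined to $z$ by $d$ segments with such directions inside the ball of radius $C|z|$, where $C=C(d)$. This gives
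\[
|\alpha(z)-\alpha(0)|\le2d\sup_{|y|\le C|z|}\sqrt{2W(y)},
\]
and the claim follows.

\medskip
\noindent\textsc{Step 2: symmetry.}
Let $S_{ij}=\partial_iu_j+\partial_ju_i$. By Lemma~\ref{jac}, $\int_\Omega\sum_{i,j}\partial_iu_j\,\partial_ju_i=\int_\Omega(\nabla\cdot u)^2=0$. Hence $\int_\Omega|\nabla u|^2=\int_\Omega\sum_{i<j}S_{ij}^2+2\sum_i(\partial_iu_i)^2$. Lemma~\ref{flux} now gives
\[
c=\int_\Omega\sum_{i<j}w_{ij}(u)S_{ij}\le\int_\Omega W(u)+\frac12\sum_{i<j}S_{ij}^2=E(u)-\int_\Omega\sum_i(\partial_iu_i)^2.
\]
By \eqref{upper}, $\partial_1u_1=0$. Applying Lemma~\ref{flux} to the map $\Phi_1e_1$, we then get
\[
c=\int_\Omega\sum_{j\ge2}w_{1j}(u)\,\partial_1u_j\le E(u)-\frac12\int_\Omega|\nabla'u|^2.
\]
By \eqref{upper} again, $\nabla'u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wells}]
Write $X=\{p_0,\dots,p_d\}$ and $\delta_{ij}=\delta(p_i,p_j)$. The construction rests on Fr\'echet's embedding of a metric space into $\ell^\infty$, that is, on the following consequence of the triangle inequality:
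\begin{equation}\label{frechet}
\max_i|\delta_{ij}-\delta_{ik}|=\delta_{jk}.
\end{equation}

\noindent\textsc{Step 1: the potential.}
Let $b_0,\dots,b_d$ be the barycentric coordinates associated with $X$. For $j\ne k$, the affine function $\ell_{jk}(z)=(z-p_k)\cdot(p_j-p_k)/|p_j-p_k|^2$ equals $b_j$ on the edge $[p_j,p_k]$. Define the polynomials
\[
\theta_j=30\int_0^{b_j}s^2(1-s)^2\,ds+30\sum_{k\ne j}b_j^2\,b_k^2\,(\ell_{jk}-b_j).
\]
Then $\theta_j$ equals $1$ at $p_j$ and $0$ at the other vertices. On $[p_j,p_k]$ we have $b_j+b_k=1$, and any term divisible by $b_l^2$ with $l\ne j,k$ has zero gradient. So on this edge,
\begin{equation}\label{edge}
\nabla\theta_j=-\nabla\theta_k=30\,b_j^2b_k^2\,\frac{p_j-p_k}{|p_j-p_k|^2},\qquad\nabla\theta_l=0\quad\text{for }l\ne j,k.
\end{equation}
Let $\Gamma$ be the union of the edges, and let $\zeta\in C_c^\infty(\R^d)$ equal $1$ near $\Gamma$. Set
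\[
\varphi_i=\zeta\sum_j\delta_{ij}\theta_j,\qquad
w=\max_i|\nabla\varphi_i|+\min\{\sqrt2,\mathrm{dist}(\cdot,\Gamma)\},\qquad W=\tfrac12w^2.
\]
The potential $W$ is Lipschitz, is positive outside $\Gamma$, and equals $1$ outside a compact set. By \eqref{frechet} and \eqref{edge},
\[
w=\frac{30\,b_j^2b_k^2\,\delta_{jk}}{|p_j-p_k|}\quad\text{on }[p_j,p_k].
\]
Thus $\{W=0\}=X$, and the integral of $w$ along $[p_j,p_k]$ is $\delta_{jk}$. Since $|\nabla\varphi_j|\le w$, the integral of $w$ along any curve from $p_j$ to $p_k$ is at least $\varphi_j(p_k)-\varphi_j(p_j)=\delta_{jk}$. Hence $\geod_W=\delta$ on $X\times X$.

\medskip
\noindent\textsc{Step 2: symmetry.}
Rotating the domain and the target together, we may assume $R=I_d$ and $\nu=e_1$. Let $u^-=p_j$ and $u^+=p_k$. The segment joining them lies in $\R^d_a$, so a global minimizer satisfies $E(u)\le\delta_{jk}$ by \eqref{upper}. Lemma~\ref{flux}, applied to $\varphi_je_1$, gives
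\[
\delta_{jk}=\int_\Omega\nabla\varphi_j(u)\cdot\partial_1u\le E(u)-\frac12\int_\Omega|\nabla'u|^2.
\]
Therefore $\nabla'u=0$ and $E(u)=\delta_{jk}$.
\end{proof}

\begin{remark}\label{cuts}
The proof of this theorem in the arXiv version of \cite{IM} uses its Lemma~A.1. That lemma asserts that every finite metric is a nonnegative combination of the cut pseudo-metrics $|\mathbf 1_Y(x)-\mathbf 1_Y(y)|$, $Y\subset X$. This fails on five points, by the classical pentagonal inequality \cite{DL}. Give the points weights $(m_i)=(1,1,1,-1,-1)$. For a cut, $\sum_{i<j}m_im_j\delta_{ij}=N(1-N)\le0$, where $N\in\Z$ is the total weight of $Y$. For the graph metric of $K_{2,3}$, whose two parts are given by the signs of the weights, the same sum equals $2$. The proof above covers all metrics.
\end{remark}

\end{document}
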